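# A Short Proof that Fixation Maximization in the Positional Moran Process is Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

In the positional Moran process, a mutant spreads through a graph and has a fitness advantage $\delta$ only on a set of *active* nodes. Fixation maximization asks for $k$ active nodes that make the mutant most likely to take over. Brendborg et al. (2022) showed that this problem is NP-hard on undirected regular graphs, both for finite $\delta$ and as $\delta\to\infty$. We give a short proof of their theorem that uses no coupling, monotonicity or continuity argument. Its key step is a potential function with a single heavy node, which shows that one active mutant fixates with probability at least $1-n^2/(1+\delta)$. This settles both regimes at once, with the explicit value $\delta=24n^3$. Similar drift computations recover their other three theorems: non-submodularity, the greedy guarantee under strong selection, and the $O(n^{2\omega})$ algorithm under weak selection.

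## 1 Introduction

Whether a new trait takes over a population often depends on where its carriers live. The Moran process (Moran 1958) on graphs (Lieberman, Hauert, and Nowak 2005) is a standard model of such takeovers. Mutants and residents copy themselves onto neighboring nodes until one type remains, and the mutants' success is measured by their *fixation probability*. Brendborg et al. (2022) introduced the *positional* version, in which mutants are fitter only on active nodes. They studied the choice of the best $k$ active nodes for a given advantage $\delta$ ($\mathtt{FM}$), as $\delta\to\infty$ ($\mathtt{FM}^\infty$), and as $\delta\to0$ ($\mathtt{FM}^0$).

Their main negative result is that $\mathtt{FM}$ and $\mathtt{FM}^\infty$ are NP-hard. The reduction from vertex cover is natural, but its analysis takes four steps:

1. A coupling, based on Díaz et al. (2016), shows that the fixation probability is monotone.
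2. A second coupling, with an auxiliary Markov chain, shows that an active mutant fixates as $\delta\to\infty$.
3. In this limit, vertex covers are shown to be the optimal active sets.
4. A gap estimate, continuity and monotonicity carry the result back to a finite $\delta$, whose size is left unspecified.

Later hardness proofs for related problems use similar tools. Petsinis, Pavlogiannis, and Karras (2023) pass to the limit and back in the positional Voter model, and Petsinis et al. (2024) analyze an auxiliary chain for seed selection. Can one work at finite $\delta$ from the start?

**Our contributions.** We keep the reduction and the first-step idea behind step 3, and replace steps 1, 2 and 4 by one inequality that is checked edge by edge (Lemma 1). This gives the hardness theorem in full (Section 3.1). It also bounds the required $\delta$ by a polynomial in $n$. The only outside result used is the NP-hardness of vertex cover.

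For completeness, we also derive the other three theorems of Brendborg et al. Non-submodularity follows from an example that can be checked by hand (Section 3.2). The strong-selection guarantee follows from Lemma 1 and their trajectory argument (Section 4.1). Their weak-selection formula follows without the general perturbation theorem that they invoke (Section 4.2). We do not revisit their scheme for estimating fixation probabilities.

## 2 Preliminaries

### 2.1 The Positional Moran Process

**Graphs and fitness.** Let $G=(V,E,w)$ be a directed graph on $n\ge2$ nodes. Each $w(u,\cdot)$ is a probability distribution, and the edges of positive weight form a strongly connected graph. We call $G$ *undirected* if it is a simple undirected graph with $w(u,v)=1/\deg(u)$ on edges, and *cubic* if moreover all degrees are 3.

Fix an active set $S\subseteq V$ and an advantage $\delta\ge0$. A *configuration* is the set $X\subseteq V$ of nodes that hold mutants. The fitness $f_X(u)$ is $1+\delta$ for $u\in X\cap S$ and $1$ otherwise, and $F(X)=\sum_u f_X(u)$.

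**The process.** In configuration $X$, an ordered pair $(u,v)$ is drawn with probability $f_X(u)w(u,v)/F(X)$, and $v$ takes the type of $u$. This defines a finite Markov chain $(X_t)_{t\ge0}$. By strong connectivity, it is absorbed in $\emptyset$ or $V$ in finite expected time. We write $\operatorname{fp}(G^S,\delta,A)$ for the probability of absorption in $V$ when $X_0=A$. For a uniformly placed initial mutant, the fixation probability is

$$\operatorname{fp}(G^S,\delta)=\frac1n\sum_{u\in V}\operatorname{fp}(G^S,\delta,\{u\}).$$

**Drift.** For a function $\Phi\colon 2^V\to\mathbb R$, let $D_\Phi(X)$ be the expected change of $\Phi$ in one step from $X$. Only pairs of different types change the configuration, so

$$D_\Phi(X)=\frac1{F(X)}\sum_{u\in X,\ v\notin X}\Big[f_X(u)\,w(u,v)\big(\Phi(X\cup\{v\})-\Phi(X)\big)+w(v,u)\big(\Phi(X\setminus\{u\})-\Phi(X)\big)\Big].\tag{1}$$

Let $X_\infty\in\{\emptyset,V\}$ be the final configuration. Summing the expected changes over all steps gives

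$$\mathbb E\,\Phi(X_\infty)=\mathbb E\,\Phi(X_0)+\sum_{t\ge0}\mathbb E\,D_\Phi(X_t).\tag{2}$$

**Related potentials.** The potential $\sum_{v\in X}1/\deg(v)$ was used by Díaz et al. (2014) for the standard Moran process, and its node-weighted versions by Goldberg, Lapinskas, and Richerby (2020). Closest to our argument, Petsinis et al. (2024) weight every node by its mutant fitness. They show edge by edge that the drift is nonnegative, and deduce a bound on the absorption time. Lemma 1 uses the same kind of computation. What we add is the choice of a single heavy node, which makes the potential certify fixation.

### 2.2 Fixation Maximization

Given a budget $k\le n$, each of the following problems asks for a set $S$ with $|S|\le k$ that maximizes an objective:

- $\mathtt{FM}(G,\delta,k)$ maximizes $\operatorname{fp}(G^S,\delta)$.
- $\mathtt{FM}^\infty(G,k)$ maximizes $\operatorname{fp}^\infty(G^S)=\lim_{\delta\to\infty}\operatorname{fp}(G^S,\delta)$ (*strong selection*).
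- $\mathtt{FM}^0(G,k)$ maximizes the derivative $\operatorname{fp}'(G^S,0)$ in $\delta$ (*weak selection*).

The limit and the derivative exist because $\operatorname{fp}(G^S,\delta)$ is a bounded rational function of $\delta\ge0$. The decision versions ask whether some set of size $k$ reaches a given threshold.

## 3 Negative Results

### 3.1 Hardness of $\mathtt{FM}$ and $\mathtt{FM}^\infty$

We begin with the key estimate: for large $\delta$, one mutant on an active node almost guarantees fixation.

**Lemma 1.** *If $G$ is undirected and $A\cap S\neq\emptyset$, then*

$$\operatorname{fp}(G^S,\delta,A)\ge1-\frac{n^2}{1+\delta}.$$

*Proof.* Fix $s\in A\cap S$. Put $c(s)=1+\delta$ and $c(v)=1$ for all $v\ne s$, and define

$$\Phi(X)=\sum_{v\in X}\frac{c(v)}{\deg(v)}.$$

For an edge with $u\in X$ and $v\notin X$, the bracket in (1) equals

$$\frac{f_X(u)\,c(v)-c(u)}{\deg(u)\deg(v)}.$$

This is nonnegative, since $f_X(u)\ge c(u)$ and $c(v)\ge1$. Hence (2) gives $\operatorname{fp}(G^S,\delta,A)\,\Phi(V)\ge\Phi(A)$. As $s\in A$, we obtain

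$$1-\operatorname{fp}(G^S,\delta,A)\le\frac{\Phi(V\setminus A)}{\Phi(V)}\le\frac{n}{(1+\delta)/n}.\qquad\square$$

Intuitively, the node $s$ holds almost all of the potential. The potential does not decrease on average, so the mutants can rarely end up without $s$. It matters that only one node is heavy. With weight $1+\delta$ on all of $S$, the same argument would give only about $1/|S|$ for a single active mutant on a regular graph.

The next lemma separates vertex covers from all other active sets. It is a finite-$\delta$ form of the vertex-cover lemma of Brendborg et al.

**Lemma 2.** *Let $G$ be cubic, $S\subseteq V$ and $\delta\ge0$.*

1. *If $S$ is a vertex cover, then $\operatorname{fp}(G^S,\delta)\ge\frac{n+|S|}{2n}-\frac{n^2}{1+\delta}$.*
2. *Otherwise, $\operatorname{fp}(G^S,\delta)\le\frac{n+|S|}{2n}-\frac1{12n}$.*

*Proof.* Write $\rho(A)=\operatorname{fp}(G^S,\delta,A)$. While no mutant is active, all ordered pairs of adjacent nodes are equally likely to be drawn. The next change of configuration therefore occurs along a uniformly random mutant–resident edge, and it is a gain or a loss with probability $1/2$ each. Applying this to an initial mutant outside $S$ gives

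$$\operatorname{fp}(G^S,\delta)=\frac1n\sum_{u\in S}\rho(\{u\})+\frac1{6n}\sum_{u\notin S}\ \sum_{v:\,uv\in E}\rho(\{u,v\}).\tag{3}$$

The coefficients on the right sum to $\frac{|S|}{n}+\frac{3(n-|S|)}{6n}=\frac{n+|S|}{2n}\le1$.

If $S$ is a vertex cover, every configuration in (3) meets $S$, and Lemma 1 gives the first claim.

Otherwise, some edge $uv$ avoids $S$. From $\{u,v\}$, the next two changes are both losses with probability $1/4$, so $\rho(\{u,v\})\le3/4$. This term occurs twice in (3), and every other value of $\rho$ is at most 1. The sum thus falls short of $\frac{n+|S|}{2n}$ by at least $2\cdot\frac1{6n}\cdot\frac14=\frac1{12n}$. $\square$

The hardness theorem now follows.

**Theorem 1.** *Both $\mathtt{FM}(G,\delta,k)$ and $\mathtt{FM}^\infty(G,k)$ are NP-hard, even on undirected regular graphs. This holds already for cubic graphs and, in the case of $\mathtt{FM}$, for $\delta=24n^3$.*

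*Proof.* It is NP-hard to decide whether a connected cubic graph has a vertex cover of size $k$. Indeed, Mohar (2001) proves this for 2-connected cubic planar graphs. Given an instance $(G,k)$, set

$$p=\frac{n+k}{2n}-\frac1{24n}.$$

By Lemma 2, for every $\delta\ge24n^3$, a vertex cover of size $k$ has fixation probability at least $p$. Any set of size at most $k$ that is not a vertex cover has fixation probability at most $p-\frac1{24n}$. Both bounds persist as $\delta\to\infty$.

Thus, for $\delta=24n^3$ and under strong selection alike, the threshold $p$ can be reached if and only if $G$ has a vertex cover of size $k$. In that case, every optimal active set is a vertex cover. $\square$

The reduction never evaluates a fixation probability. Given an optimal active set, it only has to check whether that set covers all edges.

### 3.2 Non-Submodularity for $\mathtt{FM}$

A set function $g$ is *submodular* if $g(S)+g(T)\ge g(S\cup T)+g(S\cap T)$ for all $S,T$. Brendborg et al. refute this property by computer algebra on $K_4$. We use the 4-cycle, on which Petsinis, Pavlogiannis, and Karras (2023) gave a numerical counterexample for the Voter model. The values we need come from product martingales (Monk, Green, and Paulin 2014). They are instances of a formula of Kaveh et al. (2020), and we verify them directly.

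**Theorem 2.** *The map $S\mapsto\operatorname{fp}(G^S,\delta)$ is not submodular in general, even on undirected graphs.*

*Proof.* Let $G$ be the 4-cycle and $\delta=1$. With no active nodes, $|X|$ has zero drift, so the fixation probability is $1/4$.

Next, let $\Phi(X)=\prod_{v\in X}\theta_v$ for positive numbers $\theta_v$. For an edge with $u\in X$ and $v\notin X$, the bracket in (1) is

$$\tfrac12\Phi(X)\big[f_X(u)(\theta_v-1)+\theta_u^{-1}-1\big].$$

If all these brackets vanish, then (2) gives the fixation probability $\big(1-\frac14\sum_v\theta_v\big)\big/\big(1-\prod_v\theta_v\big)$.

- If all nodes are active, take $\theta_v=\frac12$. The brackets vanish since $2(-\frac12)+1=0$, and the fixation probability is $\frac8{15}$.
- If two opposite nodes are active, take $\theta_v=\frac23$ on them and $\theta_v=\frac34$ on the other two. The brackets vanish since $2(-\frac14)+\frac12=0$ and $-\frac13+\frac13=0$, and the fixation probability is $\frac7{18}$.

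The two pairs of opposite nodes violate submodularity, because

$$\tfrac7{18}+\tfrac7{18}=\tfrac{140}{180}<\tfrac{141}{180}=\tfrac8{15}+\tfrac14.\qquad\square$$

## 4 Positive Results

### 4.1 Fixation Maximization under Strong Selection

Brendborg et al. observed that, under strong selection, it only matters whether a neutral mutant ever reaches an active node. Lemma 1 justifies this directly.

**Lemma 3.** *If $G$ is undirected, then $S\mapsto\operatorname{fp}^\infty(G^S)$ is monotone and submodular.*

*Proof.* Run the neutral process ($\delta=0$) from a uniformly placed mutant, and let $R$ be the set of nodes that ever hold a mutant. Until a mutant first occupies $S$, the positional process has the same transition probabilities as the neutral one. For $S\ne\emptyset$, fixation requires reaching $S$, so Lemma 1 and the strong Markov property give

$$\Big(1-\frac{n^2}{1+\delta}\Big)\,\mathbb P[R\cap S\ne\emptyset]\le\operatorname{fp}(G^S,\delta)\le\mathbb P[R\cap S\ne\emptyset].$$

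Neutral fixation implies $R=V$, and for $S=\emptyset$ the two processes coincide. Hence, for every $S$,

$$\operatorname{fp}^\infty(G^S)=\mathbb P[\text{the neutral process fixates or }R\cap S\ne\emptyset].$$

On a fixed trajectory, the indicator of this event is either constant in $S$ or equal to $\min(1,|R\cap S|)$. Both functions are monotone and submodular, and averaging preserves these properties. $\square$

The *greedy algorithm* starts from $\emptyset$ and, $k$ times, adds a node of largest marginal gain. For a nonnegative monotone submodular function, it attains at least $1-1/e$ times the maximum over sets of size at most $k$ (Nemhauser, Wolsey, and Fisher 1978). Lemma 3 thus yields the following.

**Theorem 3.** *Let $G$ be undirected, let $S^*$ be optimal for $\mathtt{FM}^\infty(G,k)$, and let $S'$ be the greedy set. Then $\operatorname{fp}^\infty(G^{S'})\ge(1-1/e)\operatorname{fp}^\infty(G^{S^*})$.*

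### 4.2 Fixation Maximization under Weak Selection

Here $G$ may be directed and weighted. Let $\omega>2$ be such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ arithmetic operations. One may take $\omega<2.373$ (Alman and Vassilevska Williams 2021). A nonsingular system of $m$ linear equations can then be solved in $O(m^\omega)$ operations as well (Bunch and Hopcroft 1974).

**Theorem 4.** *On every graph, $\mathtt{FM}^0(G,k)$ can be solved in $O(n^{2\omega})$ arithmetic operations.*

The theorem rests on the following formula of Brendborg et al., who derive it from a theorem of McAvoy and Allen (2021). In the Appendix we obtain it by applying (2) twice. The idea of perturbing a neutral martingale is standard (Chen 2013; Allen et al. 2017).

**Lemma 4.** *The two linear systems*

$$\sum_u\pi_u=1,\qquad\pi_u\sum_vw(v,u)=\sum_vw(u,v)\,\pi_v\quad(u\in V),\tag{4}$$

$$\psi_{uu}=0,\qquad\sum_\ell\big[w(\ell,u)(\psi_{uv}-\psi_{\ell v})+w(\ell,v)(\psi_{uv}-\psi_{u\ell})\big]=1\quad(u\ne v)\tag{5}$$

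*have unique solutions, and these are nonnegative. Moreover,*

$$\operatorname{fp}'(G^S,0)=\sum_{u\in S}\alpha(u),\qquad\text{where }\alpha(u)=\frac1n\sum_vw(u,v)\,\pi_v\,\psi_{uv}.$$

*Proof of Theorem 4.* Solve (4) in $O(n^3)$ operations and the square system (5) in $O(n^{2\omega})$ operations. The values $\alpha(u)$ are nonnegative and do not depend on $S$, so the $k$ nodes with the largest values form an optimal set. $\square$

## 5 Conclusion

The hardness of fixation maximization follows from a potential with one heavy node and a look at the first two changes of the process. The resulting bounds hold for every $\delta$, so finite advantage and strong selection need no separate treatment. Our reduction still lets $\delta$ grow with $n$, and it leaves two questions unanswered. Is the problem NP-hard for every fixed $\delta>0$? Can a similar potential give an approximation guarantee for finite $\delta$, where submodularity fails?

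## A Appendix

*Proof of Lemma 4.* System (4) describes the stationary distribution of the continuous-time chain on $V$ that jumps from $v$ to $u$ at rate $w(u,v)$. This chain is irreducible, so $\pi$ exists, is unique and is positive.

**The derivative.** Summing the balance equations in (4) over $u\in X$ and cancelling the pairs inside $X$ gives

$$\sum_{u\in X,\,v\notin X}w(v,u)\,\pi_u=\sum_{u\in X,\,v\notin X}w(u,v)\,\pi_v.$$

Hence, for $\Phi(X)=\sum_{u\in X}\pi_u$, only the terms containing $\delta$ survive in (1). Start from a uniformly placed mutant, so that $\mathbb E\,\Phi(X_0)=1/n$, and let $N_\delta(X)$ be the expected number of visits to $X$. Then (2) reads

$$\operatorname{fp}(G^S,\delta)-\frac1n=\delta\sum_{X\ne\emptyset,V}\frac{N_\delta(X)}{F(X)}\sum_{u\in X\cap S,\ v\notin X}w(u,v)\,\pi_v.$$

Let $Q_\delta$ be the transition matrix restricted to the transient configurations. Each $N_\delta(X)$ is an average of entries of $(I-Q_\delta)^{-1}$, so it is continuous at $\delta=0$. Divide by $\delta$ and let $\delta\to0$. Since $F(X)\to n$, we obtain the claimed formula with

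$$\psi_{uv}=\sum_{X:\ u\in X,\ v\notin X}N_0(X)\ge0.$$

**These values solve (5).** Clearly $\psi_{uu}=0$. Let $I_{uv}(X)$ be the indicator that $u\in X$ and $v\notin X$, so that $\psi_{uv}=\sum_t\mathbb E\,I_{uv}(X_t)$ in the neutral process.

Fix $u\ne v$. In one neutral step, a node $\ell$ replaces $u$ with probability $w(\ell,u)/n$, which changes the value $I_{uv}(X)$ to $I_{\ell v}(X)$. It replaces $v$ with probability $w(\ell,v)/n$, which changes the value to $I_{u\ell}(X)$. Also, $\mathbb E\,I_{uv}(X_0)=1/n$ and $I_{uv}(X_\infty)=0$. Thus (2) with $\Phi=I_{uv}$ gives

$$0=\frac1n+\frac1n\sum_\ell\big[w(\ell,u)(\psi_{\ell v}-\psi_{uv})+w(\ell,v)(\psi_{u\ell}-\psi_{uv})\big],$$

which is (5).

**Uniqueness.** Let $z$ be the difference of two solutions of (5), and suppose that its maximum $M=z_{uv}$ is positive. Then $u\ne v$, and the homogeneous equation at $(u,v)$ is a vanishing sum of nonnegative terms. Hence $z_{\ell v}=M$ whenever $w(\ell,u)>0$. Repeating this backwards along a directed path from $v$ to $u$ gives $z_{vv}=M$, contradicting $z_{vv}=0$. So $z\le0$, and exchanging the two solutions gives $z=0$. $\square$
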